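\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\sG}{\mathsf G}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tay}{Tay}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[An $h$-principle for Legendrian and binormal curve flows]
{An $h$-Principle for Hamiltonian Curve Flows:\\
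Legendrian mKdV in Sasakian 3-Space Forms and the Binormal Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the uniform closure of the set of closed solutions of the
Hamiltonian flow of horizontal length on Legendrian curves in a
three-dimensional Sasakian space form. On a bounded time interval it
consists of all continuous motions of closed curves. A motion that is
periodic in time can be followed for all time. In particular, every closed
curve has a real-analytic solution that stays arbitrarily close to it
forever, and every torus is approximated by swept surfaces. The same
statements hold for the binormal flow of vortex filaments in Euclidean space.

The solutions are B\"acklund transforms of finite-gap curves of very small
diameter. The main step is to construct spectral curves whose quasimomentum
and quasienergy take independently prescribed values on a given finite set.
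\end{abstract}

\maketitle

\section{Introduction}

When a plane curve moves with normal speed $k_s$, its curvature $k$ obeys
the focusing modified Korteweg--de Vries (mKdV) equation \cite{GP}. Calini,
Ivey and Musso \cite{CIM} met this equation again as the Hamiltonian flow of
length on Legendrian curves in the $3$-sphere. Kobayashi \cite{K} extended
their flow to every simply connected Sasakian $3$-space form $G_\lambda$.
This space is a Berger sphere, the Heisenberg group or
$\widetilde{SL}(2,\R)$ according as $\lambda$ is positive, zero or negative.
With unit tangent $X$, horizontal normal $JX$, Reeb field $\xi$ and
Tanaka--Webster curvature $k$, the flow is
\begin{equation}\label{eq:leg}
 \gamma_t=\tfrac12k^2X+k_sJX+2k\xi .
\end{equation}
Its Riemannian counterpart is the binormal flow of a vortex filament in $\R^3$,
\begin{equation}\label{eq:bin}
 \gamma_t=\gamma_s\times\gamma_{ss},
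\end{equation}
which is equivalent to the focusing cubic Schr\"odinger equation \cite{H}.
By a \emph{closed solution of length $L$} we mean a real-analytic solution
defined on $\R/L\Z\times\R$ and parametrized by arclength $s$. For
\eqref{eq:leg} it is also required to be Legendrian.

Which motions can a closed solution perform, and which surfaces can it sweep
out? The papers \cite{CIM,K} study solutions that move by isometries, and
\cite{K} finds among them some that sweep out tori of revolution. A general
solution is constrained by infinitely many conservation laws. We show that
no trace of these constraints, or of the equation, survives in the uniform
topology.

\begin{maintheorem}[Sasakian space forms]\label{thm:A}
Let $\lambda\in\R$ and $\varepsilon>0$.
\begin{enumerate}
\item Let $c\colon\R/\Z\times[0,T]\to G_\lambda$ be continuous. For every
sufficiently large $L$ there is a closed solution $\gamma$ of
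\eqref{eq:leg} of length $L$ such that
\begin{equation}\label{eq:shadow}
 \dist\bigl(\gamma(Lx,t),c(x,t)\bigr)<\varepsilon
\end{equation}
for all $x\in\R/\Z$ and $t\in[0,T]$.
\item If $c\colon\R/\Z\times\R\to G_\lambda$ is continuous and periodic in
$t$, then $\gamma$ can be chosen so that \eqref{eq:shadow} holds for all
$t\in\R$.
\item Part \textup{(1)} also holds for the filament flow with velocity
$\frac12k^2T+k_sN$ on the sphere, the plane and the hyperbolic plane, where
$(T,N)$ is the Frenet frame.
\end{enumerate}
\end{maintheorem}

No rescaling of time and no time-dependent isometry is allowed in
\eqref{eq:shadow}, and the curves $c(\cdot,t)$ need not be Legendrian or
rectifiable. If $c$ does not depend on $t$, part (2) holds an arbitrary
closed curve in place forever. If $c$ parametrizes a torus, the surface
swept out by $\gamma$ is within Hausdorff distance $\varepsilon$ of that torus.

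\begin{maintheorem}[The binormal flow]\label{thm:B}
Parts \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:A} hold with $\R^3$
in place of $G_\lambda$ and \eqref{eq:bin} in place of \eqref{eq:leg}.
\end{maintheorem}

Both theorems follow from Theorem~\ref{thm:main}, which also covers
quasi-periodic motions. Large length is necessary, since limits of solutions
of bounded length still obey conservation laws (Remark~\ref{rem:length}).

The proof separates geometry from dynamics. An iterated B\"acklund
transformation carries each point of a curve to the far end of a polygon
attached there. We use this polygon as a mechanical arm. Its shape is
governed by the phases $s\,p(\mu)+t\,\omega(\mu)$, where $\mu$ runs over the
poles of the transformation and $p,\omega$ are the quasimomentum and
quasienergy of the curve being transformed. If these phases can be chosen
freely, the end of the arm can follow any motion
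(Proposition~\ref{prop:arm}).

It remains to find a closed solution that is almost a point and has the
required phases. On the spectral curve $y^2=\zeta^{2n}+1$ the quasimomentum
vanishes to order $n-1$ at the origin, and small deformations change its
Taylor coefficients there at will. We nest two such configurations of branch
points at very different scales. The outer one controls $p$, and it turns
time evolution into a fast arclength translation of the inner one. The inner
one then controls $\omega$ (Proposition~\ref{prop:phases}).

\medskip\noindent\emph{Related work.}
Grinevich \cite{G} proved that closed finite-gap curves are dense among
closed curves in $\R^3$, and Klein and Kilian \cite{KK} extended this to all
space forms of dimension two and three. Those theorems approximate a curve
at one time and do not prescribe its motion. Calini and Ivey \cite{CI}
control the knot type for all time near multiply covered circles. The
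closest work on limits of whole solutions is that of Jerrard and Smets
\cite{JS}. They show that binormal flows of bounded length converge along
subsequences to generalized flows, and that oscillations can make the limit
differ from the classical evolution. To our knowledge the closure without a
length bound had not been determined for either flow. Theorems~\ref{thm:A}
and~\ref{thm:B} are in the spirit of Nash's $C^1$ embedding theorem \cite{N}
and of Tao's non-rigidity theorem for Euler flows in higher dimensions
\cite{T}, but the method is different.

Several of our tools are standard, and we prove the forms we use. They are
Sym's reconstruction formula \cite{S}, rational dressing \cite{TU} and its
application to closed curves \cite{Ki}, the deformation theory of the
quasimomentum \cite{GS}, and the Riemann--Hilbert description of finite-gap
solutions \cite{BT,Zh}. The new ingredients are
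Propositions~\ref{prop:arm} and~\ref{prop:phases}.

\medskip\noindent\emph{Notation.}
The spectral parameter is $\zeta$. We identify the quaternion units with
\[
 \qi=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
 \qj=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \qk=\qi\qj,
\]
and put $E(\phi)=\exp(\frac12\phi\,\qi)$. Entrywise, let
$f^*(\zeta)=\overline{f(\bar\zeta)}$ and $f^\#(\zeta)=f^*(-\zeta)$. A scalar
function is \emph{real} if $f^*=f$. A matrix function $F$ is
\emph{quaternionic} if its coefficients in the basis $1,\qi,\qj,\qk$ are
real functions. It is \emph{twisted} if $F(-\zeta)=\qk F(\zeta)\qk^{-1}$;
for quaternionic $F$ this is equivalent to $F^\#=\qi F\qi^{-1}$. A
congruence modulo a polynomial means that the difference is divisible by it
near its zeros. We write $\mathcal P_m$ for the real polynomials of degree
less than $m$, $\Tay_m f$ for the Taylor polynomial of $f$ at $0$ of degree
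less than $m$, and $[f]_+$ for the polynomial part of $f$ at infinity.
Finally, $\T=(\R/2\pi\Z)^{1+d}$.

\section{Sasakian $3$-space forms and the spectral parameter}

We realize the ambient space as a group of truncated loops, so that one
reconstruction formula serves both flows and all values of $\lambda$.

\subsection{Models}

As in \cite[Section~2.1]{K}, $G_\lambda$ is the simply connected Lie group with
\begin{equation}\label{eq:brackets}
 [e_1,e_2]=-2e_3,\qquad [e_3,e_1]=-\lambda e_2,\qquad [e_2,e_3]=-\lambda e_1 .
\end{equation}
The left-invariant frame $(e_1,e_2,e_3)$ is orthonormal, $\xi=e_3$,
$Je_1=e_2$ and $Je_2=-e_1$. A curve is Legendrian if it is tangent to the
span of $e_1,e_2$. These two fields are Tanaka--Webster parallel in
horizontal directions. Hence $k=\phi_s$ when
$X=\cos\phi\,e_1+\sin\phi\,e_2$.

We treat two cases in parallel, with the following data.
\[
\begin{array}{l|c|c|c|c}
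 & M&\Pi_0&H&\ell\\\hline
\text{Legendrian case}&G_\lambda&\zeta^3-2\lambda\zeta&2\lambda\zeta-\zeta^3&3\\
\text{binormal case}&\R^3&\zeta^2&\zeta^2&2
\end{array}
\]
Call a matrix function \emph{admissible} if it is quaternionic, has
determinant one and, in the Legendrian case, is twisted. Let $\mathcal N$ be
the group of matrix polynomials modulo $\Pi_0$ that have these properties
modulo $\Pi_0$ and equal $I$ at $\zeta=0$.

\begin{lemma}[The ambient group]\label{lem:group}
The group $\mathcal N$ is connected, and its universal cover is $M$.
\end{lemma}

\begin{proof}
In the binormal case the elements are $1+\frac12\zeta x$ with
$x\in\operatorname{span}(\qi,\qj,\qk)=\R^3$, and multiplication adds the
vectors $x$. In the Legendrian case they are
\begin{equation}\label{eq:quadric}
 1+\zeta(x_1\qi+x_2\qj)+\zeta^2(x_0+x_3\qk),\qquad
 2x_0+x_1^2+x_2^2+2\lambda(x_0^2+x_3^2)=0 .
\end{equation}
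This quadric is diffeomorphic to $S^3$, $\R^3$ or $S^1\times\R^2$. Its Lie
algebra has the basis $e_1=\frac12\zeta\qi$, $e_2=\frac12\zeta\qj$,
$e_3=-\frac14\zeta^2\qk$, which satisfies \eqref{eq:brackets} because
$\zeta^3\equiv2\lambda\zeta$.
\end{proof}

We give $\mathcal N$ the left-invariant structure induced from $M$. If $F$
is admissible and holomorphic near the zeros of $\Pi_0$, set
\[
 \Sym F=F(\zeta)F(0)^{-1}\bmod\Pi_0\ \in\mathcal N .
\]

\subsection{Reconstruction from an extended frame}

\begin{lemma}[Reconstruction]\label{lem:sym}
Let $F(s,t,\zeta)$ be admissible, real analytic in $(s,t)\in\R^2$, and
holomorphic in $\zeta$ on a connected open set containing the zeros of
$\Pi_0$ and all large $\zeta$. Suppose that $F^{-1}F_s$ and $F^{-1}F_t$
extend to entire functions of $\zeta$. Suppose also that
\begin{equation}\label{eq:asym}
 F=E\bigl(s\zeta+t(H+h_0)\bigr)\widehat W,
\end{equation}
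where $\widehat W$ is holomorphic at $\infty$ with value $I$, and $h_0$ is a
real constant, equal to zero in the Legendrian case. Then $\gamma=\Sym F$
has unit speed. It is a Legendrian solution of \eqref{eq:leg} in the first
case and a solution of \eqref{eq:bin} in the second.
\end{lemma}

\begin{proof}
Put $\mathcal Q=F^{-1}\qi F=\widehat W^{-1}\qi\widehat W
=\qi+q\zeta^{-1}+q_2\zeta^{-2}+\cdots$. The coefficients are imaginary
quaternions. By \eqref{eq:asym} and Liouville's theorem,
\[
 \mathcal U:=F^{-1}F_s=\tfrac12(\zeta\qi+q),\qquad
 \mathcal V:=F^{-1}F_t=\tfrac12[(H+h_0)\mathcal Q]_+ .
\]
The identities $\mathcal Q^2=-1$ and $\mathcal Q_s=[\mathcal Q,\mathcal U]$
give $q\perp\qi$ and $q_2=-\frac12|q|^2\qi+\qi\times q_s$. With
$F_0=F|_{\zeta=0}$ we have, modulo $\Pi_0$,
\[
 \gamma^{-1}\gamma_s=\Ad_{F_0}\bigl(\mathcal U-\mathcal U(0)\bigr),\qquad
 \gamma^{-1}\gamma_t=\Ad_{F_0}\bigl(\mathcal V-\mathcal V(0)\bigr).
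\]
In the binormal case this reads $\gamma_s=\Ad_{F_0}\qi$ and
$\gamma_t=\Ad_{F_0}q$ in $\R^3$. Since $\gamma_{ss}=\Ad_{F_0}(q\times\qi)$,
we get \eqref{eq:bin}.

In the Legendrian case the twisting forces $q=k\qk$ for a real function $k$,
and $F_0=\exp(\frac12\phi\qk)$ with $\phi_s=k$. Thus $\Ad_{F_0}$ rotates
$(e_1,e_2)$ through $\phi$ and fixes $e_3$. Now
$\mathcal U-\mathcal U(0)=e_1$, so $\gamma$ is Legendrian with curvature
$k$. Moreover
\[
 \mathcal V-\mathcal V(0)
 =\tfrac12\bigl(H\qi-\zeta^2k\qk+\zeta(\tfrac12k^2\qi+k_s\qj)\bigr)
 \equiv\tfrac12k^2e_1+k_se_2+2ke_3,
\]
because $H=-\Pi_0$. This is \eqref{eq:leg}.
\end{proof}

\section{B\"acklund transformations and polygons}

We show that rational dressing factors, with residues that rotate at integer
frequencies, approximate every null-homotopic map from a torus to
$\mathcal N$. The flow plays no role in this section.

\subsection{Dressing factors}

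Let $\chi$ be a monic polynomial of degree $n$ with all zeros in the upper
half-plane, and put $\Delta=\diag(\chi,\chi^*)$.

\begin{lemma}[Dressing polynomials]\label{lem:dress}
Let $v=(v_1,v_2)$ be a row vector, holomorphic and nonzero at each zero of
$\chi$. There is a unique monic quaternionic polynomial $\sG=\sG(\chi,v)$ of
degree $n$ with $v\sG\equiv0\pmod\chi$. It satisfies $\det\sG=\chi\chi^*$
and depends real analytically on $\chi$ and on the remainder of $v$. If
$\chi^\#=(-1)^n\chi$ and $v^\#$ is a constant multiple of $v\qi$, then
$\sG^\#=(-1)^n\qi\sG\qi^{-1}$.
\end{lemma}

\begin{proof}
The congruence is a system of $4n$ real linear equations for the $4n$ real
lower coefficients of $\sG$. For any quaternionic polynomial $\sG$ with
$v\sG\equiv0$, multiplication by the adjugate gives
$\det\sG\equiv0\pmod\chi$. As $\det\sG$ is real, it is divisible by
$\chi\chi^*$. If $\deg\sG<n$, this forces $\det\sG=0$, and then $\sG=0$,
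since $\det\sG$ is the squared quaternion norm on the real line. The system
is therefore invertible, which proves the first assertions. Under the
symmetry assumption, $(-1)^n\qi^{-1}\sG^\#\qi$ solves the same problem as $\sG$.
\end{proof}

For a rational function $r=\sigma/\chi$ with $\deg\sigma<n$, define
\[
 Z_r=\Delta^{-1}\,\sG\bigl(\chi,(\chi^*,-\sigma)\bigr).
\]
If $\sigma$ and $\chi$ are both multiplied by a monic polynomial $\psi$ with
zeros in the upper half-plane, then $\sG$ is multiplied on the left by
$\diag(\psi,\psi^*)$. Hence $Z_r$ depends only on $r$. It is quaternionic of
determinant one, and it is twisted if $\chi^\#=(-1)^n\chi$ and $r^\#=-r$.
For fixed $n$, the point $\Sym Z_r$ depends continuously on $(\chi,\sigma)$
as long as $\chi\chi^*$ is prime to $\Pi_0$. \emph{This continuity persists
when poles collide}, and it is the property we shall use.

\subsection{Polygons with a prescribed endpoint}

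Let $\mathbb S$ be the unit circle in $\operatorname{span}(\qi,\qj)$ in the
Legendrian case, and the unit sphere in $\operatorname{span}(\qi,\qj,\qk)$
in the binormal case. For large $\Lambda>0$ and $w\in\mathbb S$, put
\[
 g(w)=\frac{1+\zeta w/\Lambda}{\sqrt{1+\zeta^2/\Lambda^2}}\bmod\Pi_0\ \in\mathcal N .
\]
This is the endpoint of a short segment in direction $w$, horizontal in the
Legendrian case. A word $(w_1,\dots,w_n)$ in $\mathbb S$ is \emph{reduced}
if $w_i\ne-w_{i-1}$ for $1\le i\le n$, where $w_0=\qi$.

\begin{lemma}[Polygons]\label{lem:polygon}
Fix a sufficiently large $\Lambda$. Every continuous null-homotopic map
$\mathsf c\colon\T\to\mathcal N$ can be written as
$\mathsf c=g(w_1)\cdots g(w_n)$, where $n$ is even and the continuous maps
$w_i\colon\T\to\mathbb S$ form a reduced word at every point.
\end{lemma}

\begin{proof}
Consider the word $w^0=(\qi,\qj,-\qi,-\qj,\qi,-\qj,-\qi,\qj)$, which
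describes two squares of opposite orientation. We claim that, for large
$\Lambda$, the product map $\mathbb S^8\to\mathcal N$ is a submersion with
value $1$ at some word close to $w^0$.

In the binormal case the product is $(2/\Lambda)\sum w_i$, and the claim
holds at $w^0$. In the Legendrian case, first let $\lambda=0$ and
$\Lambda=1$. Write $P_i=w_1+\dots+w_i$. In \eqref{eq:quadric} the product
has $(x_1,x_2)=P_8$ and $x_3=\sum_{i<j}\det(w_i,w_j)$. Both vanish at $w^0$.
Rotating $w_i$ there changes them at the rate
$(\qk w_i,\,|P_i|^2-|P_{i-1}|^2)$. For $i=1,2,6$ these rates are $(\qj,1)$,
$(-\qi,1)$, $(\qi,1)$, which are independent. In general, the substitution
$\zeta\mapsto\Lambda\zeta$ replaces $(\lambda,\Lambda)$ by
$(\lambda/\Lambda^2,1)$. The coefficients of the product are smooth in this
parameter, and $x_1,x_2,x_3$ are coordinates near the identity. The implicit
function theorem gives the claim.

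The product map therefore has a continuous section, close to $w^0$, over a
neighborhood $\mathcal O$ of $1$. Subdividing a homotopy from $1$ to
$\mathsf c$, write $\mathsf c$ as a finite product of maps
$\T\to\mathcal O$. Apply the section to each factor and concatenate.
Cyclically consecutive letters of $w^0$ are orthogonal and the first is
$\qi$, so the resulting word is reduced.
\end{proof}

\subsection{Splitting the poles}

\begin{proposition}[Approximation by dressing factors]\label{prop:arm}
Let $\mathsf c\colon\T\to\mathcal N$ be continuous and null-homotopic, and
let $\varepsilon>0$. There are $g_0\in\mathcal N$ and finitely many triples
$(\mu_j,c_j,\nu_j)\in\C\times\C\times\Z^{1+d}$ such that
\begin{equation}\label{eq:arm}
 r_\vartheta=\sum_j\frac{c_je^{i\nu_j\cdot\vartheta}}{\zeta-\mu_j}
 \quad\text{satisfies}\quad
 \dist\bigl(g_0\Sym Z_{r_\vartheta},\mathsf c(\vartheta)\bigr)<\varepsilon
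 \quad(\vartheta\in\T).
\end{equation}
The $\mu_j$ are distinct points of the upper half-plane with
$\Pi_0(\mu_j)\ne0$. In the Legendrian case the set of triples is invariant
under $(\mu,c,\nu)\mapsto(-\bar\mu,\bar c,-\nu)$.
\end{proposition}

\begin{proof}
We first obtain equality with a single pole of high order. Take $w_i$ from
Lemma~\ref{lem:polygon}, with $\Lambda$ larger than the moduli of the zeros
of $\Pi_0$. Define $u_i\in\mathbb S$ recursively by
$w_i=\Ad_{u_1\cdots u_{i-1}}u_i$. Then $u_1=w_1$, and
$w_{i-1}=\Ad_{u_1\cdots u_{i-1}}u_{i-1}$ for $i\ge2$, so $(u_i)$ is reduced. Put
\[
 \sG=(\zeta-\Lambda u_1)\cdots(\zeta-\Lambda u_n),\qquad
 \chi=(\zeta-i\Lambda)^n,\qquad \Delta=(\zeta-\Lambda\qi)^n .
\]
Since $\zeta-\Lambda u=(1+\zeta u/\Lambda)(-\Lambda u)$ and $n$ is even,
\[
 \Sym(\Delta^{-1}\sG)=g(\qi)^{-n}g(w_1)\cdots g(w_n)=g_0^{-1}\mathsf c,
 \qquad g_0:=g(\qi)^n .
\]
Up to a nonzero factor, $\sG(i\Lambda)$ is the product of the rank-one
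orthogonal projections $\frac12(1+iu_i)$. Two such projections have product
zero only if their directions are opposite, and
$\frac12(1+i\qi)=\diag(0,1)$. As the word is reduced, the second row
$\sG_2$ of $\sG$ is nonzero at $i\Lambda$. Since $\det\sG\equiv0\pmod\chi$,
there is a unique polynomial $\sigma$ of degree less than $n$ with
$\chi^*\sG_1\equiv\sigma\sG_2\pmod\chi$. It depends continuously on
$\vartheta$, and $\Delta^{-1}\sG=Z_{\sigma/\chi}$. In the Legendrian case
$\sG$ is twisted, so $\sigma^\#=-\sigma$ by uniqueness.

Now make three perturbations. By the continuity noted after
Lemma~\ref{lem:dress} and compactness of $\T$, each changes $\Sym Z_r$ by an
arbitrarily small amount. First keep $\sigma$ and replace $\chi$ by
$\prod_l(\zeta-i\Lambda_l)$, with distinct real $\Lambda_l$ near $\Lambda$.
This gives $r=\sum_lC_l(\vartheta)/(\zeta-i\Lambda_l)$, where the $C_l$ are
continuous, and real-valued in the Legendrian case. Next replace each $C_l$
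by a trigonometric polynomial $\sum_\nu c_{l\nu}e^{i\nu\cdot\vartheta}$,
real-valued if $C_l$ is, with $\nu$ in a common finite set symmetric about
$0$. Finally choose $\varsigma\in\R^{1+d}$ with rationally independent
entries and put
\[
 r^\tau=\sum_{l,\nu}\frac{c_{l\nu}e^{i\nu\cdot\vartheta}}{\zeta-\mu_{l\nu}},
 \qquad \mu_{l\nu}=i\Lambda_l+\tau\,\nu\cdot\varsigma .
\]
Over the denominator $\prod_{l,\nu}(\zeta-\mu_{l\nu})$, the numerator is
continuous in $(\tau,\vartheta)$, also at $\tau=0$. There $r^\tau$ is the
previous function. For small $\tau>0$ the poles are distinct, and all the
assertions hold.
\end{proof}

\section{Finite-gap backgrounds with prescribed phases}

We construct hyperelliptic spectral curves whose branch points are far from
the origin and whose phase functions have prescribed values near it. We then
estimate the associated frames.

\subsection{Slit systems and phase functions}

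A \emph{slit system} $S$ of order $n$ is a union of vertical segments
$S_j=[\bar\alpha_j,\alpha_j]$, $1\le j\le n$, with
$\operatorname{Im}\alpha_j>0$ and with nonzero, strictly increasing real
parts. Put
\[
 a=\prod_j(\zeta-\alpha_j)(\zeta-\bar\alpha_j),\qquad
 \rho(S)=\Bigl(2\sum_j|\operatorname{Re}\alpha_j|^{-1}\Bigr)^{-1}.
\]
Let $y=\sqrt a$ be the branch on $\C\setminus S$ with $y\sim\zeta^n$ at
infinity. Through $a$, slit systems form an open set of real monic
polynomials of degree $2n$. We call $S$ \emph{symmetric} if $S=-S$, and
$U\in\R^n$ \emph{antisymmetric} if $U_{n+1-j}=-U_j$.

\begin{lemma}[Phase functions]\label{lem:phase}
Let $h$ be a real holomorphic function near $S$. There are a unique vector
$U[h]\in\R^n$ and a unique function $Th$, holomorphic on $\C\setminus S$ and
vanishing at infinity, such that $p[h]:=h+Th$ satisfies
\begin{equation}\label{eq:local}
 p[h]=U_j[h]+y\varphi_j\quad\text{near }S_j,
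\end{equation}
with $\varphi_j$ holomorphic across $S_j$. They are real, linear in $h$ and
analytic in $S$. For fixed small loops $\mathcal C_j$ around the slits, and
$\zeta$ outside the loops at a fixed positive distance from them,
\begin{equation}\label{eq:Tbound}
 |U[h]|+(1+|\zeta|)\,|Th(\zeta)|
 \le \mathrm{const}\cdot\max_{\cup\,\mathcal C_j}|h|,
\end{equation}
locally uniformly in $S$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:local} prescribes the singular part of $Th/y$ on each
slit. Since $Th/y$ decays, it is equivalent to
\[
 Th(\zeta)=\frac{y(\zeta)}{2\pi i}\sum_j\oint_{\mathcal C_j}
 \frac{h(z)-U_j}{y(z)(z-\zeta)}\,dz
\]
outside the loops. This vanishes at infinity precisely when
$\sum_j\oint_{\mathcal C_j}(h-U_j)z^l\,dz/y=0$ for $0\le l<n$. The matrix
$(\oint_{\mathcal C_j}z^l\,dz/y)$ is invertible. Indeed, if $\deg f<n$ and
$f\,dz/y$ has zero integral over every loop, then it has no residue at
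infinity. It is then a holomorphic differential on $y^2=a$ with zero
$A$-periods, and so it vanishes. This gives existence and uniqueness with
$U\in\C^n$, and \eqref{eq:Tbound}. Reality follows from uniqueness.
\end{proof}

The functions $p[\zeta]$ and $p[H]$ are the quasimomentum and quasienergy.
Uniqueness gives three further rules. Constants satisfy $T1=0$. The
construction commutes with dilations of $\zeta$. The reflection
$S\mapsto-S$, $h\mapsto-h(-\zeta)$ sends $p[h]$ to $-p[h](-\zeta)$ and $U_j$
to $-U_{n+1-j}$.

For a polynomial $h$, put $b_h=y\,p[h]'$. By \eqref{eq:local} it equals
$\frac12a'\varphi_j+a\varphi_j'$ near $S_j$, so it is a polynomial.

\begin{lemma}[Deformations]\label{lem:deform}
\mbox{}
\begin{enumerate}
\item For each $m\ge0$, the map $h\mapsto(U[h],\Tay_mp[h])$ is an
isomorphism $\mathcal P_{n+m}\to\R^n\times\mathcal P_m$.
\item Let $\dot a\in\mathcal P_{2n}$ be a variation of $S$, and $h$ a fixed
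real polynomial. Define $q_h\in\mathcal P_{2n}$ by
$a'q_h\equiv\dot a\,b_h\pmod a$, and put $f=[q_h/y]_+$. Then
\[
 \dot p[h]=q_h/y-p[f],\qquad \dot U[h]=-U[f].
\]
\item If $b_\zeta$ is prime to $a$, then
$(U[\zeta],\Tay_np[\zeta])\in\R^n\times\mathcal P_n$ are local coordinates
on the space of slit systems.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $U[h]=0$, then $p[h]/y$ is entire and hence lies in $\mathcal P_m$.
If also $\Tay_mp[h]=0$, it vanishes, and so does $h$. The dimensions agree.

(2) Differentiating \eqref{eq:local} gives
$\dot p[h]=\dot U_j+\dot a\varphi_j/(2y)+y\dot\varphi_j$. At the two ends of
$S_j$ we have $q_h=\frac12\dot a\varphi_j$. Thus $\dot p[h]-q_h/y$ has the
form \eqref{eq:local} with constants $\dot U_j$. At infinity it is
$-f+O(1/\zeta)$. Apply uniqueness in Lemma~\ref{lem:phase}.

(3) The map $\dot a\mapsto q_\zeta$ is injective. Suppose that
$\dot U[\zeta]=0$. Then $f=0$ by (1) with $m=0$, so $\deg q_\zeta<n$ and
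$\dot p[\zeta]=q_\zeta/y$. If $\Tay_n\dot p[\zeta]=0$ as well, then $q_\zeta=0$.
\end{proof}

In these coordinates, a system near a symmetric one is symmetric exactly
when $U[\zeta]$ is antisymmetric and $\Tay_np[\zeta]$ is odd.

\subsection{The regular system}

For even $n$, the \emph{regular system} of order $n$ is the symmetric slit
system with $a=\zeta^{2n}+1$. Set
\[
 \beta(\tau)=\frac{\Gamma(\frac12+\tau)\Gamma(1-\tau)}
 {\Gamma(\frac12-\tau)\Gamma(1+\tau)},\qquad
 \beta_k=\beta\Bigl(\frac k{2n}\Bigr).
\]

\begin{lemma}[Phases of the regular system]\label{lem:regular}
For the regular system and $1\le k<n$,
\begin{equation}\label{eq:bk}
 b_{\zeta^k}=k\,\zeta^{n-k-1}(\zeta^{2k}-\beta_k).
\end{equation}
Moreover
\begin{equation}\label{eq:beta}
 0<\beta_1<1,\qquad \beta_k<\beta_1^k\quad(1<k<n),\qquad (n-1)\beta_{n-1}=\beta_1 .
\end{equation}
In particular $p[\zeta]=O(\zeta^{n-1})$ at the origin, and
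Lemma~\ref{lem:deform}\textup{(3)} applies.
\end{lemma}

\begin{proof}
Let $b$ be the right side of \eqref{eq:bk}, and let $y_0$ be the branch of
$\sqrt a$ on the unit disk with $y_0(0)=1$. The integrals
$I_\pm=\int_0^1x^{n\pm k-1}(1-x^{2n})^{-1/2}dx$ are beta integrals, with
$I_+/I_-=\beta_k$. At a zero $\alpha$ of $a$, radial integration gives
\[
 \int_0^\alpha\frac{b}{y_0}\,d\zeta=kI_+\,\alpha^n(\alpha^k-\alpha^{-k}).
\]
This is real because $\alpha^n=\pm i$. It therefore takes the same value at
$\alpha$ and $\bar\alpha$, and the integral of $b/y$ along either side of
each slit vanishes. So $b/y$ has a single-valued primitive on
$\C\setminus S$, of the form \eqref{eq:local} near each slit. After a
constant is subtracted, this primitive is $\zeta^k+O(1/\zeta)$ at infinity,
and so it equals $p[\zeta^k]$. The function $p[\zeta]$ is odd, which gives
its order of vanishing.

The inequality $\beta_1<1$ follows from $I_+<I_-$. The integral formula for
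the trigamma function gives
\[
 (\log\beta)''(\tau)=-2\int_0^\infty
 \frac{u\sinh(\tau u)\,(e^{-u/2}-e^{-u})}{1-e^{-u}}\,du<0
 \qquad(0<\tau<\tfrac12).
\]
As $\beta(0)=1$, strict concavity yields $\beta_k<\beta_1^k$. Finally
$(\frac12-\tau)\beta(\frac12-\tau)=\tau\beta(\tau)$, by
$\Gamma(x+1)=x\Gamma(x)$. Take $\tau=1/(2n)$.
\end{proof}

On the regular system the quasienergy is flat at the origin too. The next
lemma removes its flatness while keeping that of the quasimomentum.

\begin{lemma}[A flat quasimomentum with nonzero drift]\label{lem:outer}
Let $D\ge1$, and let $n\ge\max(D+2,6)$ be even. There is a slit system of
order $n$, symmetric if $\ell=3$, to which
Lemma~\ref{lem:deform}\textup{(3)} applies and for which
\[
 \Tay_Dp[\zeta]=0,\qquad p[\zeta^\ell]'(0)\ne0 .
\]
\end{lemma}

\begin{proof}
Start at the regular system and vary only the coefficient of
$\zeta^{n+\ell-4}$ in the coordinate $\Tay_np[\zeta]$. This keeps
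$\Tay_Dp[\zeta]=0$, and it keeps the symmetry if $\ell=3$. It suffices to
show that $p[\zeta^\ell]'(0)$ has nonzero derivative along this line. Since
$y=\pm1+O(\zeta^{2n})$ at the origin, the tangent direction is
$q_\zeta=\zeta^{n+\ell-4}$, up to sign.

Write $q=q_{\zeta^\ell}$. Then $b_\zeta\,q\equiv b_{\zeta^\ell}\,q_\zeta\pmod a$.
By \eqref{eq:bk}, the solution of degree less than $2n$ is
\[
 q=\frac{\ell\zeta^{n-3}(\zeta^{2\ell}-\beta_\ell)-K\zeta(\zeta^{2n}+1)}{\zeta^2-\beta_1},
 \qquad
 K=\frac{\ell\beta_1^{(n-4)/2}(\beta_1^\ell-\beta_\ell)}{1+\beta_1^n}.
\]
Here $K$ is chosen so that the odd numerator vanishes at
$\pm\sqrt{\beta_1}$, and $K>0$ by \eqref{eq:beta}. Thus
$q=K\beta_1^{-1}\zeta+\dots-K\zeta^{2n-1}$, and $[q/y]_+$ has leading term
$-K\zeta^{n-1}$. By \eqref{eq:bk} and \eqref{eq:beta},
$y(0)\,p[\zeta^k]'(0)$ is zero for $k<n-1$ and equals $-\beta_1$ for
$k=n-1$. Lemma~\ref{lem:deform}(2) now gives
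\[
 y(0)\,\dot p[\zeta^\ell]'(0)=K(\beta_1^{-1}-\beta_1)>0 .\qedhere
\]
\end{proof}

\subsection{Two nested systems}

\begin{proposition}[Prescribed phases]\label{prop:phases}
Let $\Pi$ be a real monic polynomial of degree $m\ge2$ with $\Pi(0)=0$, and
let $R$ exceed the moduli of its zeros. Let $Q_0\in\mathcal P_m$ with
$Q_0(0)=0$. There are $N$ and $U^0\in\R^N$ with the following property. For
all $(U,P,Q)\in\R^N\times\mathcal P_m\times\mathcal P_m$ sufficiently close
to $(U^0,0,Q_0)$ with $Q(0)=0$, there is a slit system $S$ of order $N$ such that
\[
 \rho(S)>R,\qquad U[\zeta]=U,\qquad p[\zeta]\equiv P,\qquad
 p[\zeta^\ell]-p[\zeta^\ell](0)\equiv Q\pmod\Pi .
\]
If $\ell=3$ and $\Pi,Q_0$ are odd, then $U^0$ can be taken antisymmetric,
and $S$ can be taken symmetric whenever $U$ is antisymmetric and $P,Q$ are odd.
\end{proposition}

\begin{proof}
\emph{Step 1: the two systems.} Fix an even $n>m$ and put $D=n+m$. For small
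$A\in\mathcal P_m$ with $A(0)=0$, let $S_A$ be obtained from the regular
system of order $n$ by adding $A$ to the coordinate $\Tay_np[\zeta]$. Denote
its operators by $T$, $p_A$ and $U_A$. Then $S_A$ lies in $|\zeta|<2$, and
$\Tay_mp_A[\zeta]=A$ by Lemma~\ref{lem:regular}.

Let $(\widehat U^0,\widehat P^0)$ be the coordinates of a system given by
Lemma~\ref{lem:outer} for this $D$. Take $\widehat U$ near $\widehat U^0$, a
small $B\in\mathcal P_D$, and a small $\delta>0$. Let $\widehat S$ be the
system with coordinates
\[
 \bigl(\widehat U,\ \widehat P^0+\delta^{D-1/2}B(\zeta/\delta)\bigr).
\]
The added coefficients are $O(\delta^{1/2})$. Let $\widehat T$ be the
operator of Lemma~\ref{lem:phase} for the dilated system
$\delta^{-1}\widehat S$. Dilation and Taylor's formula give, on $|\zeta|\le3$,
\begin{equation}\label{eq:outerfield}
\begin{aligned}
 \zeta+\widehat T\zeta&=\delta^{D-3/2}\bigl(B+O(\delta^{1/2})\bigr),\\
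 \zeta^\ell+\widehat T\zeta^\ell&=\mathrm{const}
 +\delta^{1-\ell}\bigl(v(\widehat U)\,\zeta+O(\delta^{1/2})\bigr).
\end{aligned}
\end{equation}
Here $v(\widehat U)\ne0$ is the value of $p[\zeta^\ell]'(0)$ for the system
$(\widehat U,\widehat P^0)$. All error terms are uniform for
$(\widehat U,B,A)$ in a fixed small closed ball about $(\widehat U^0,0,0)$.

\emph{Step 2: their union.} For small $\delta$, the union
$S^\delta=S_A\cup\delta^{-1}\widehat S$ is a slit system. We find its phase
functions by Schwarz's alternating method. Let $\|\cdot\|$ be the supremum
norm on real bounded holomorphic functions in $|\zeta|<3$. By
\eqref{eq:Tbound}, $Th=O(\delta\|h\|)$ on the dilated loops around
$\delta^{-1}\widehat S$. By \eqref{eq:Tbound} for $\widehat S$ and dilation,
$\|\widehat TTh\|=O(\delta\|h\|)$. For a real polynomial $f$ we may
therefore define
\[
 h_f=(1-\widehat TT)^{-1}(f+\widehat Tf)
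 =f+\widehat Tf+O\bigl(\delta\|f+\widehat Tf\|\bigr).
\]
Consider $f+\widehat Tf+\widehat TTh_f+Th_f$. It equals $h_f+Th_f$ near the
inner slits and $(1+\widehat T)(f+Th_f)$ near the outer slits, and it is
$f+O(1/\zeta)$ at infinity. Condition \eqref{eq:local} at a slit depends
only on that slit, so this function is $p[f]$ for $S^\delta$. Thus
$p[f]=p_A[h_f]$ in $|\zeta|<3$, and the constants on the inner slits are
$U_A[h_f]$. The constants on the outer slits differ by $O(\delta\|h_f\|)$
from those of $f$ for $\delta^{-1}\widehat S$.

Apply this with $f=\zeta$, and with $f$ equal to $\zeta^\ell$ minus the
constant in \eqref{eq:outerfield}. For $S^\delta$, write $p=p[\zeta]$ and
$\omega=p[\zeta^\ell]-p[\zeta^\ell](0)$, and split $U[\zeta]$ into
$U^{\rm out}$ and $U^{\rm in}$. As $\delta\to0$ we obtain
\begin{equation}\label{eq:limits}
 \delta U^{\rm out}\to\widehat U,\qquad
 \delta^{3/2-D}U^{\rm in}\to U_A[B],\qquad
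 \delta^{3/2-D}p\to p_A[B],\qquad
 \delta^{\ell-1}\omega\to v(\widehat U)\,p_A[\zeta].
\end{equation}
The convergence is uniform in the parameters, and in $\zeta$ on a fixed
small disk about $0$.

\emph{Step 3: degree.} Let $\Rem_\kappa$ denote the remainder modulo
$\kappa^m\Pi(\zeta/\kappa)$. As $\kappa\to0$ this polynomial tends to
$\zeta^m$. By Hermite's interpolation formula, $\Rem_\kappa$ tends to
$\Tay_m$ in operator norm on bounded holomorphic functions on that disk.
Consider the continuous map
\[
 \mathcal F_{\kappa,\delta}(\widehat U,B,A)=
 \bigl(\delta U^{\rm out},\ \delta^{3/2-D}U^{\rm in},\
 \delta^{3/2-D}\Rem_\kappa p,\ \delta^{\ell-1}\Rem_\kappa\omega\bigr).
\]
Its last entry vanishes at $\zeta=0$, like $A$, so its source and target
have the same dimension. By \eqref{eq:limits}, as $(\kappa,\delta)\to0$ it
converges uniformly to
\[
 \mathcal F_0(\widehat U,B,A)=
 \bigl(\widehat U,\ U_A[B],\ \Tay_mp_A[B],\ v(\widehat U)A\bigr).
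\]
By Lemma~\ref{lem:deform}(1) and $v\ne0$, the map $\mathcal F_0$ is a local
diffeomorphism at $(\widehat U^0,0,0)$. By Brouwer degree there is a fixed
open ball $\mathcal B$ about $(\widehat U^0,0,0,0)$ that lies in the image
of $\mathcal F_{\kappa,\delta}$ for all sufficiently small $\kappa$ and $\delta$.

\emph{Step 4: rescaling.} Put $S=\kappa^{-1}S^\delta$. Its phase functions
are $\kappa^{-1}p(\kappa\zeta)$ and $\kappa^{-\ell}\omega(\kappa\zeta)$. The
number $\rho(S^\delta)$ is bounded below independently of the parameters, so
we can fix $\kappa$ with $\rho(S)>R$. Then fix $\delta$ so small that
\[
 \bigl(\widehat U^0,\,0,\,0,\,\delta^{\ell-1}\kappa^\ell Q_0(\zeta/\kappa)\bigr)\in\mathcal B .
\]
For $S$ this point corresponds to $(U^0,0,Q_0)$, where $U^0$ has outer part
$\widehat U^0/(\kappa\delta)$ and inner part $0$. Since $\mathcal B$ is
open, all nearby data are attained.

For the last assertion, restrict to antisymmetric $\widehat U$ and odd
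$A,B$. Then $S^\delta$ is symmetric, and $\mathcal F_{\kappa,\delta}$ has
antisymmetric and odd entries. The differential of $\mathcal F_0$ at the
base point commutes with the reflection, so it restricts to an isomorphism
of the fixed subspaces. Steps 3 and 4 apply there unchanged.
\end{proof}

\subsection{The background frame}

For a slit system $S$, put
\[
 W_j(\zeta)=\exp\Bigl(\frac{\qj}{4i}\log\frac{\zeta-\alpha_j}{\zeta-\bar\alpha_j}\Bigr),
 \qquad W_j(\infty)=I .
\]
This matrix is holomorphic off $S_j$ and quaternionic, with determinant one.
Its two boundary values on $S_j$ differ by the left factor $\pm\qj$.

\begin{lemma}[The normalized frame]\label{lem:W}
For each $\theta\in(\R/2\pi\Z)^n$ there is a unique matrix $W$, holomorphic
off $S$ with $W(\infty)=I$, such that $W_j^{-1}E(\theta_j)W$ extends
holomorphically across $S_j$ for every $j$. It is quaternionic, has
determinant one and is real analytic in $\theta$. It is twisted if $S$ is
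symmetric and $\theta$ is antisymmetric. Moreover
\begin{equation}\label{eq:Wbound}
 \|W(\zeta)W(0)^{-1}-I\|\le\frac{3|\zeta|}{\rho(S)}
 \qquad\text{for }|\zeta|\le\rho(S).
\end{equation}
\end{lemma}

\begin{proof}
On the loops $\mathcal C_j$ this is a Riemann--Hilbert problem whose jumps
$W_j^{-1}E(\theta_j)$ are analytic and have determinant one. The equivalent
singular integral operator is thus Fredholm of index zero, and its kernel
corresponds to solutions vanishing at infinity \cite{Zh}. Let $w$ be a
column of such a solution. Quaternionic matrices of determinant one preserve
the form $(w^*)^{\mathsf T}w$, so this function is entire. It vanishes at
infinity and equals $|w|^2$ on the real line, so $w=0$. The operator is
therefore invertible, which gives existence, uniqueness and analytic
dependence. The function $\det W$ is entire, so it equals one. The other
symmetries follow from uniqueness. For the twisting, use
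$W_{n+1-j}(-\zeta)=\qk W_j(\zeta)\qk^{-1}$ and
$E(-\theta_j)=\qk E(\theta_j)\qk^{-1}$.

The continuation of $W$ across an open slit differs from $W$ by a constant
unitary left factor. Hence $\log\|W\|$, for the operator norm, is
subharmonic away from the endpoints. It vanishes on the real line and at
infinity, and $\|W\|=O(|\zeta-\alpha_j|^{-1/4})$ near $\alpha_j$. The maximum
principle gives
\[
 \|W(\zeta)\|\le\prod_j\Bigl|\frac{\zeta-\bar\alpha_j}{\zeta-\alpha_j}\Bigr|^{1/4}
 \qquad(\operatorname{Im}\zeta\ge0),
\]
and $\|W(\bar\zeta)\|=\|W(\zeta)\|$. The disk $|\zeta|\le\rho(S)$ misses
$S$, and on it $\sum_j|\zeta/\alpha_j|\le\frac12$. Since
$(1+x)/(1-x)\le e^{3x}$ for $0\le x\le\frac12$, we get
$\|W\|\le e^{3/8}<2$ there. As $W(0)$ is unitary, Schwarz's lemma gives
\eqref{eq:Wbound}.
\end{proof}

\begin{lemma}[Linear phases]\label{lem:Y}
For a real constant $h_0$, put
\[
 \Phi=s\,p[\zeta]+t\,p[H+h_0],\qquad
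 \theta=s\,U[\zeta]+t\,U[H+h_0],\qquad Y=E(\Phi)\,W(\theta).
\]
Then $W_j^{-1}Y$ extends holomorphically across $S_j$, with determinant one.
\end{lemma}

\begin{proof}
Near $S_j$ we have $\Phi-\theta_j=y\varphi$ with $\varphi$ holomorphic.
Since $\qi W_j=W_j^{-1}\qi$,
\[
 W_j^{-1}Y=\exp\bigl(\tfrac12\varphi\,yW_j^{-2}\,\qi\bigr)\cdot W_j^{-1}E(\theta_j)W .
\]
The entries of $W_j^{-2}$ are linear combinations of
$\bigl((\zeta-\alpha_j)/(\zeta-\bar\alpha_j)\bigr)^{\pm1/2}$. Hence
$yW_j^{-2}$ is holomorphic across $S_j$, and so are both factors.
\end{proof}

\section{Global reconstruction and closure}

We now dress the background frame. The phases are chosen so that the curve
closes exactly and the dressing factor follows the given motion.

\begin{theorem}[Approximation for all time]\label{thm:main}
Let $M=G_\lambda$ with the flow \eqref{eq:leg}, or $M=\R^3$ with the flow
\eqref{eq:bin}. Let $\mathsf c\colon\T\to M$ be continuous and
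null-homotopic, and let $\varpi\in\R^d$ and $\varepsilon>0$. For every
sufficiently large $L$ there is a closed solution $\gamma$ of length $L$,
quasi-periodic in $t$, such that
\[
 \dist\bigl(\gamma(s,t),\mathsf c(2\pi s/L,\varpi t)\bigr)<\varepsilon
 \qquad\text{for all }(s,t)\in\R^2 .
\]
\end{theorem}

\begin{proof}
We may assume that $\varepsilon$ is less than the injectivity radius of
$\mathcal N$. Apply Proposition~\ref{prop:arm} to the projection
$\bar{\mathsf c}$ of $\mathsf c$ to $\mathcal N$, with error
$\varepsilon/2$. Write $\nu_j=(\nu_{j0},\nu_j')\in\Z\times\Z^d$ and put
\[
 \chi=\prod_j(\zeta-\mu_j),\qquad \Delta=\diag(\chi,\chi^*),\qquad
 v=\Bigl(\chi^*,\,-\chi\sum_j\frac{c_j}{\zeta-\mu_j}\Bigr),\qquad
 \Pi=\Pi_0\,\chi\chi^* .
\]

\emph{Choice of the background.} By interpolation there are unique real
polynomials $P,Q$ of degree less than $\deg\Pi$, divisible by $\Pi_0$, with
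\[
 P(\mu_j)=-2\pi\nu_{j0},\qquad Q(\mu_j)=-\nu_j'\cdot\varpi .
\]
In the Legendrian case $\Pi$, $P$ and $Q$ are odd, by the symmetry of the
triples. Let $R$ be a large number, to be fixed below in terms of the data
chosen so far. Apply Proposition~\ref{prop:phases} with $Q_0=Q$ in the
binormal case and $Q_0=-Q$ in the Legendrian case.

For every large $L$ there is $U\in(2\pi/L)\Z^N$ as close to $U^0$ as we
wish, antisymmetric in the Legendrian case. Prescribe $U[\zeta]=U$ and
$p[\zeta]\equiv P/L$. Prescribe also $p[\zeta^2]-p[\zeta^2](0)\equiv Q$ in
the binormal case, and $p[\zeta^3]\equiv2\lambda P/L-Q$ in the Legendrian
case. We obtain a slit system $S$, symmetric in the latter case, with
\[
 \rho(S)>R,\qquad L\,U[\zeta]\in2\pi\Z^N,\qquad
 L\,p[\zeta]\equiv P,\qquad p[H+h_0]\equiv Q\pmod\Pi .
\]
Here $h_0=-p[H](0)$, which vanishes in the Legendrian case. Take
$\Phi,\theta,W,Y$ as in Lemma~\ref{lem:Y}, and put
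$\vartheta=(2\pi s/L,\varpi t)$. Then
\begin{equation}\label{eq:Phi}
 \Phi\equiv0\pmod{\Pi_0},\qquad \Phi(\mu_j)=-\nu_j\cdot\vartheta .
\end{equation}

\emph{The dressed frame.} Define
\[
 \widetilde W=W\,W(0)^{-1},\qquad
 \sG=\sG\bigl(\chi,\,vE(\Phi)\widetilde W\bigr),\qquad
 F=\Delta^{-1}E(\Phi)\,\widetilde W\,\sG\,W(0).
\]
By Lemmas~\ref{lem:dress} and~\ref{lem:W}, $F$ is quaternionic of
determinant one and real analytic in $(s,t)\in\R^2$. In the Legendrian case
$E(\Phi)\widetilde W$ is twisted. Right multiplication by it preserves the
property that $v^\#$ is a constant multiple of $v\qi$, so $F$ is twisted by
Lemma~\ref{lem:dress}.

We check the other hypotheses of Lemma~\ref{lem:sym}. We have
$\Delta F=Y\sG'$, where $\sG'=W(0)^{-1}\sG W(0)$ is monic. Since $\Delta$
commutes with $E(\Phi)$, this gives \eqref{eq:asym}. A left factor
independent of $(s,t)$ does not change $F^{-1}F_s$ or $F^{-1}F_t$. Near a
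slit $S_j$, the matrix $W_j^{-1}\Delta F$ is holomorphic and invertible by
Lemma~\ref{lem:Y}. At $\mu_j$, the matrix $\Delta F$ is holomorphic, its
determinant has a simple zero, and it is annihilated on the left by the
constant row $v(\mu_j)$. If $A_j$ is a constant invertible matrix with this
first row, then $\diag(\zeta-\mu_j,1)^{-1}A_j\Delta F$ is holomorphic and
invertible at $\mu_j$. The points $\bar\mu_j$ follow by conjugation. Thus
$F^{-1}F_s$ and $F^{-1}F_t$ are entire, and $\bar\gamma=g_0\Sym F$ is a
unit-speed solution in $\mathcal N$.

\emph{Closure.} By \eqref{eq:Phi},
\begin{equation}\label{eq:curve}
 \bar\gamma=g_0\Sym\bigl(\Delta^{-1}\widetilde W\sG\bigr).
\end{equation}
The matrix $\widetilde W$ depends only on $\theta$ modulo $2\pi$. The
polynomial $\sG$ depends only on the lines spanned by
$v(\mu_j)E(-\nu_j\cdot\vartheta)\widetilde W(\mu_j)$. Hence $\bar\gamma$ is
a continuous function of $(\vartheta,\theta)$ modulo $2\pi$. Both phases are
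linear in $(s,t)$ and return under $s\mapsto s+L$. So $\bar\gamma$ is
$L$-periodic in $s$ and quasi-periodic in $t$.

\emph{The estimate.} The row $v(\mu_j)E(-\nu_j\cdot\vartheta)$ is
proportional to the value at $\mu_j$ of $(\chi^*,-\chi r_\vartheta)$. If
$\widetilde W$ were replaced by $I$, the right side of \eqref{eq:curve}
would therefore be $g_0\Sym Z_{r_\vartheta}$. By \eqref{eq:Wbound},
$\widetilde W-I=O(1/R)$ on a fixed disk containing the zeros of $\Pi$ in its
interior. This bound is uniform in $(s,t)$ and independent of $S$, $N$ and
$L$. The rows $v(\mu_j)E(-\nu_j\cdot\vartheta)$ range over a fixed compact
set of nonzero vectors. By the continuity in Lemma~\ref{lem:dress}, we can
fix $R$ in advance so that
$\dist(\bar\gamma,g_0\Sym Z_{r_\vartheta})<\varepsilon/2$ everywhere. With
\eqref{eq:arm}, this gives
$\dist(\bar\gamma,\bar{\mathsf c}(\vartheta))<\varepsilon$.

Finally, let $\gamma(s,t)\in M$ be the unique point over $\bar\gamma(s,t)$
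within distance $\varepsilon$ of $\mathsf c(\vartheta)$. This is a
continuous lift, so it is a real-analytic solution. It is a function of the
same phases, so it is closed and quasi-periodic.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
The space $M$ is diffeomorphic to $S^3$ or $\R^3$, so every map from a
two-torus to $M$ is null-homotopic. Theorem~\ref{thm:main} with $d=1$ gives
part (2). A motion on $[0,T]$ extends by reflection in time to a
$2T$-periodic one, which gives part (1).

For part (3), the Reeb projection is a Riemannian submersion of $G_\lambda$
onto the simply connected surface of curvature $2\lambda$. It carries
\eqref{eq:leg} to the filament flow \cite[Proposition~2.3 and
Corollary~2.8]{K}. It is a principal bundle with connected group, so every
continuous map from $\R/\Z\times[0,T]$ to the base lifts to $G_\lambda$.
Apply part (1) to the lift and project.
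\end{proof}

\begin{remark}[The lengths must diverge]\label{rem:length}
Suppose that $\gamma_n(L_nx,t)\to c(x,t)$ uniformly and that the lengths
$L_n$ are bounded. The curves are then uniformly Lipschitz in $x$, so line
integrals of smooth one-forms pass to the limit. For \eqref{eq:leg}, every
$c(\cdot,t)$ is consequently a horizontal Lipschitz curve. The momentum maps
of \cite[Proposition~3.2]{K} are line integrals by Stokes' theorem, so they
are constant along $c$. For \eqref{eq:bin}, the impulse
$\oint c\times c_x\,dx$ is constant. Hence $L$ cannot stay bounded as
$\varepsilon\to0$ in either theorem, for general $c$.
\end{remark}

\subsection*{Scope and outlook}
The solutions constructed here are immersed. We do not claim that they are
embedded, and we do not control their Legendrian isotopy class. It would be
interesting to know whether a given Legendrian knot can be held in place
forever within its own isotopy class. Our solutions are quasi-periodic in
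time, and the argument does not make them periodic. It also gives no
explicit bound for $L$ in terms of $c$ and $\varepsilon$. The description of
the limits under a fixed length bound remains open.

\begin{thebibliography}{99}
\bibitem{BT} M.~Bertola and A.~Tovbis, \emph{Maximal amplitudes of
finite-gap solutions for the focusing nonlinear Schr\"odinger equation},
Comm. Math. Phys. \textbf{354} (2017), 525--547.

\bibitem{CI} A.~Calini and T.~Ivey, \emph{Finite-gap solutions of the vortex
filament equation: isoperiodic deformations}, J. Nonlinear Sci. \textbf{17}
(2007), 527--567.

\bibitem{CIM} A.~Calini, T.~Ivey and E.~Musso, \emph{mKdV-related flows for
Legendrian curves in the pseudohermitian $3$-sphere}, SIGMA \textbf{20}
(2024), 027.

\bibitem{GP} R.~E. Goldstein and D.~M. Petrich, \emph{The Korteweg--de Vries
hierarchy as dynamics of closed curves in the plane}, Phys. Rev. Lett.
\textbf{67} (1991), 3203--3206.

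\bibitem{G} P.~G. Grinevich, \emph{Approximation theorem for the
self-focusing nonlinear Schr\"odinger equation and for the periodic curves
in $\R^3$}, Physica D \textbf{152--153} (2001), 20--27.

\bibitem{GS} P.~G. Grinevich and M.~U. Schmidt, \emph{Period preserving
nonisospectral flows and the moduli space of periodic solutions of soliton
equations}, Physica D \textbf{87} (1995), 73--98.

\bibitem{H} H.~Hasimoto, \emph{A soliton on a vortex filament}, J. Fluid
Mech. \textbf{51} (1972), 477--485.

\bibitem{JS} R.~L. Jerrard and D.~Smets, \emph{On the motion of a curve by
its binormal curvature}, J. Eur. Math. Soc. \textbf{17} (2015), 1487--1515.

\bibitem{Ki} M.~Kilian, \emph{Dressing curves}, arXiv:1508.00378.

\bibitem{KK} S.~Klein and M.~Kilian, \emph{On closed finite gap curves in
spaceforms I}, SIGMA \textbf{16} (2020), 011; \emph{II}, arXiv:1901.03242.

\bibitem{K} S.~Kobayashi, \emph{Hamiltonian Legendrian curve flows in
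Sasakian $3$-space forms: mKdV equations and pseudo-Hermitian geometry},
arXiv:2611.39360.

\bibitem{N} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math.
\textbf{60} (1954), 383--396.

\bibitem{S} A.~Sym, \emph{Soliton surfaces and their applications}, Lecture
Notes in Phys. \textbf{239}, Springer, 1985, 154--231.

\bibitem{T} T.~Tao, \emph{On the universality of the incompressible Euler
equation on compact manifolds, II. Non-rigidity of Euler flows},
arXiv:1902.06313.

\bibitem{TU} C.-L. Terng and K.~Uhlenbeck, \emph{B\"acklund transformations
and loop group actions}, Comm. Pure Appl. Math. \textbf{53} (2000), 1--75.

\bibitem{Zh} X.~Zhou, \emph{The Riemann--Hilbert problem and inverse
scattering}, SIAM J. Math. Anal. \textbf{20} (1989), 966--986.
\end{thebibliography}

\end{document}
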